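\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\def\kA{\mathcal A}\def\kH{\mathcal H}\def\kO{\mathcal O}
\def\kR{\mathcal R}\def\kT{\mathcal T}\def\kF{\mathcal F}
\def\aK{\Bbbk}\def\mF{\mathbb F}\def\mN{\mathbb N}\def\mZ{\mathbb Z}
\def\mP{\mathbb P}\def\mQ{\mathbb Q}\def\bE{\mathbf E}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}
\def\si{\sigma}\def\Ga{\Gamma}
\def\bac{B\"ackstr\"om}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\np}{par}\DeclareMathOperator{\nf}{fam}
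\DeclareMathOperator{\val}{val}\DeclareMathOperator{\coker}{coker}

\title{Kac's theorem for noncommutative\\ nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the classes of indecomposable vector bundles over every noncommutative
nodal projective curve, wild ones included, together with their numbers of parameters
and of maximal families. The answer is given by connected graphs whose vertices carry
roots; in the string case these graphs are paths and cycles. Over a finite field the
same graphs count the indecomposable bundles exactly. The results hold for all \bac\
curves, in particular for all seminormal commutative curves.
\end{abstract}

\maketitle

Indecomposable vector bundles can be listed only for a few projective curves. The smooth
ones are the projective line \cite{gr} and elliptic curves \cite{at}. Drozd and Greuel
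\cite{dg} proved that the singular ones are chains and cycles of lines, and that the
remaining reduced curves are wild. Drozd and Voloshyn \cite{dv} passed to noncommutative
curves. They described the bundles over nodal curves of string and almost string type by
strings and bands, and showed that the other nonhereditary nodal curves are wild. The
derived categories of the tame curves are studied in \cite{bd}.

For a wild problem, the model of a satisfactory answer is Kac's theorem on quivers
\cite{k1,k2}. It says which classes contain indecomposable objects, how many parameters
these depend on, and how many of them there are over a finite field. Results of this kind
are known for \emph{hereditary} curves. Crawley-Boevey \cite{cb} found the classes of
indecomposables for weighted projective lines. Schiffmann \cite{sch} counted
indecomposable bundles over smooth curves, and Mellit \cite{me} counted parabolic ones.
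For wild singular curves we know of no such theorem. The closest result is the count of
indecomposable representations of free groups by Mozgovoy and Reineke \cite{mr}, which
covers the bundles on an irreducible rational nodal curve with trivial pull-back to
$\mP^1$.

Two things go wrong for singular curves. The indecomposables of a fixed class need not
form a bounded family. Moreover, the Euler form does not control them. On a projective
line with three other lines attached, a bundle $\kF$ of rank $r$ has $\chi(\kF,\kF)=r^2$,
yet we shall see that the indecomposables of this rank depend on $(r-1)(r-2)/2$ parameters.

We prove Kac's theorem for all noncommutative nodal curves and, more generally, for all
\emph{\bac\ curves}, of any genus and in any characteristic. Roots are replaced by
\emph{root graphs}. A class contains an indecomposable bundle if and only if it is the
class of a root graph, and the number of parameters and the number of maximal families
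are read off these graphs (Theorem~\ref{main}). Over a finite field we give a formula for
the number of indecomposables as a sum over root graphs (Theorem~\ref{graph}) and a closed
formula in terms of Macdonald polynomials (Theorem~\ref{closed}). For a connected
commutative seminormal curve of arithmetic genus $g$ with $\tau$ rational tails, the
number of parameters in rank $r$ and any multidegree turns out to be
\[
 1+(g-1)r^2+\tau\,\frac{r(r-1)}2
\]
(Corollary~\ref{semi}). The trichotomy of \cite{dg} is visible in the coefficient of $r^2$.

The proof starts from the category of triples used in \cite{dg,dv}. We count objects with
a nilpotent endomorphism, following \cite{hua,sch}, and record flags by symmetric
functions, following \cite{hlv,me}. Gluing then becomes a scalar product. The expansion of
the plethystic logarithm of such a product over connected graphs is due to Getzler and
Kapranov \cite{gk}; Mellit \cite{mi} used it for character varieties. The resulting sum has
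terms of both signs. The main point is to find its leading terms and to show that they do
not cancel (Sections~\ref{s3} and~\ref{s5}).

\section{\bac\ curves, triples\\ and numbers of parameters}\label{s1}

Let $\aK$ be an algebraically closed field. By a \emph{noncommutative curve} we mean a
reduced projective curve $X$ with a sheaf $\kA$ of $\kO_X$-orders, that is, a torsion free
coherent sheaf of algebras which is semisimple at the generic points. \emph{Vector
bundles} are coherent locally projective $\kA$-modules.

\begin{defin}[cf.\ \cite{rr,dr,bd}]\label{d11}
\begin{enumerate}
\item $(X,\kA)$ is a \emph{\bac\ curve} if $\kA$ has a hereditary overorder $\kH$ with
$\rad\kH_x=\rad\kA_x$ for all closed points $x$.
\item It is \emph{nodal} if, in addition, $\kH_x\otimes_{\kA_x}U$ has length at most $2$
over $\kA_x$ for every $x$ and every simple $\kA_x$-module $U$.
\end{enumerate}
\end{defin}

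A commutative curve is \bac\ exactly when it is seminormal. Fix a \bac\ curve and a finite
set $\Sigma\subset X$ outside which $\kA$ is a maximal order. They give the following
\emph{datum}:
\begin{itemize}
\item the smooth projective curve $C$ defined by the centre of $\kH$, with components
$C_c$ of genera $g_c$, and the preimage $Y\subset C$ of $\Sigma$;
\item the set $J=\bigsqcup_{y\in Y}J_y$, where $J_y$ indexes the simple $\kH$-modules
$S_j$ supported at $y$;
\item the set $I$ indexing the simple $\kA$-modules $U_i$ supported in $\Sigma$;
\item the multiplicities $m_{ij}$ of $U_i$ in $S_j$. For every $i$, some $m_{ij}$ is
nonzero.
\end{itemize}
By Tsen's theorem and the structure theory of hereditary orders (see \cite{rv,bd}), vector
bundles over $\kH$ form a category equivalent to that of \emph{parabolic bundles}. These
are vector bundles $E$ on $C$ with a flag in each fibre $E_y$, $y\in Y$, whose successive
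quotients $\gr_jE$, possibly zero, are indexed by $J_y$. The space $\gr_jE$ is the
multiplicity space of $S_j$ in the top of the module. We fix such an equivalence.

For a collection $W=(W_i)_{i\in I}$ of finite dimensional vector spaces put
$G_jW=\bigoplus_iW_i^{m_{ij}}$. Let $\kT$ be the category of \emph{triples}
$(E,W,\theta)$, where $E$ is a parabolic bundle and $\theta$ is a collection of
isomorphisms $\theta_j:G_jW\to\gr_jE$. Morphisms are pairs of morphisms compatible with
the $\theta_j$.

\begin{prop}\label{p12}
The category of vector bundles over $(X,\kA)$ is equivalent to $\kT$.
\end{prop}
\begin{proof}
Let $\kR\subseteq\kA$ be the ideal with stalks $\rad\kA_x$ for $x\in\Sigma$ and $\kA_x$
elsewhere. It is also an ideal of $\kH$, and $\kA=\kH\times_{\kH/\kR}\kA/\kR$. By Milnor's
patching \cite[\S2]{mil}, a vector bundle over $\kA$ is the same as a vector bundle over
$\kH$, a module over $\kA/\kR$, and an isomorphism between the induced $\kH/\kR$-modules
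(compare \cite[Theorem 1.1]{dv}). The algebras $\kA/\kR$ and $\kH/\kR$ are semisimple, and
induction sends $\bigoplus U_i\otimes W_i$ to $\bigoplus S_j\otimes G_jW$.
\end{proof}

The \emph{class} of a triple is $\al=(r,d,w)$, where $r_c$ and $d_c$ are the rank and the
degree of $E$ on $C_c$, and $w_i=\dim W_i$. Write $n_j(w)=\sum_im_{ij}w_i$. Then
$\sum_{j\in J_y}n_j(w)=r_c$ for $y\in Y\cap C_c$, and $d_c=0$ if $r_c=0$. Any nonzero
$(r,d,w)$ with these properties will be called a class.

For $b\in\mZ$, call an object \emph{$b$-bounded} if its underlying bundle on $C$ has no
subbundle of slope greater than $b$ on any component. This condition is open, and it is
stable under direct sums, direct summands and field extensions. Every family of finite
type is $b$-bounded for some $b$. The $b$-bounded triples of class $\al$ form a quotient
stack $[V/G]$, where $V$ is of finite type and $G$ is a product of general linear groups.
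Consider the constructible set
\[
 Z=\{(v,g)\in V\times G\mid v\text{ is indecomposable},\ gv=v\}.
\]
If $Z\ne\emptyset$, put $\np^b(\al)=\dim Z-\dim G$, and let $\nf^b(\al)$ be the number of
irreducible components of $Z$ of maximal dimension. Since automorphism groups are
connected, these are the usual number of parameters and number of maximal families
\cite{kr}. An automorphism of an indecomposable object is uniquely a scalar multiple of
$1+\nu$ with $\nu$ nilpotent. Hence $\np^b(\al)-1$ is the dimension of the stack of pairs
$(M,\nu)$, where $M$ is $b$-bounded and indecomposable of class $\al$, and $\nu\in\End M$
is nilpotent.

The \emph{number of parameters} is $\np(\al)=\sup_b\np^b(\al)$. The \emph{number of
maximal families} $\nf(\al)\in\mN\cup\{\infty\}$ is the supremum of $\nf^b(\al)$ over
those $b$ for which $\np^b(\al)=\np(\al)$. We use the same terms for parabolic bundles and
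for collections of vector spaces with flags.

The category $\kT$ makes sense for a datum over a finite field $\mF_q$; we then require
the $C_c$ to be geometrically connected and the points of $Y$ to be rational. Let
$A^b_\al(q^N)$ be the number of isomorphism classes of absolutely indecomposable
$b$-bounded objects of class $\al$ over $\mF_{q^N}$. The next lemma is Kac's passage to
finite fields \cite{k1,kr}. It applies to all the kinds of objects just mentioned.

\begin{lemma}\label{spec}
\begin{enumerate}
\item Let the datum be defined over $\mF_q$, and suppose that $Z\neq\emptyset$ over
$\overline\mF_q$. After replacing $\mF_q$ by a finite extension,
\[
 A^b_\al(q^N)=\nf^b(\al)\,q^{N\np^b(\al)}\bigl(1+O(q^{-N/2})\bigr).
\]
\item Given a datum over $\aK$ and finitely many pairs $(\al,b)$, there is a datum over a
finite field with the same discrete invariants such that, for each of these pairs, either
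$Z$ is empty for both data or $\np^b(\al)$ and $\nf^b(\al)$ agree.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lang's theorem and Burnside's formula,
$A^b_\al(q^N)=|Z(\mF_{q^N})|/|G(\mF_{q^N})|$. So (1) is the Lang--Weil estimate. For (2),
define the datum and $V,G,Z$ over a finitely generated subring of $\aK$. The dimension of
a geometric fibre of $Z$ and the number of its components of maximal dimension are
constant over a dense open subset of the base. A closed point of this subset has a finite
residue field.
\end{proof}

\section{Root graphs}\label{s2}

Call $i\in I$ a \emph{leaf} if $\sum_jm_{ij}=1$, and then denote by $j(i)$ the unique $j$
with $m_{ij}=1$. Let $I_0$ be the set of leaves. Put
\[
 \kappa_c=g_c-1+\tfrac12|Y\cap C_c|.
\]
Roots of a quiver are positive roots of its Kac--Moody algebra.

\begin{defin}\label{d21}
\begin{enumerate}
\item A \emph{global label} $v$ consists of a component $C_c$, a rank $r=r(v)>0$, and
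vectors $a\in\mN^{I_0}$ and $n\in\mN^J$, both supported over $C_c$, such that
\[
 \sum_{j\in J_y}\Bigl(n_j+\sum_{j(i)=j}a_i\Bigr)=r\qquad(y\in Y\cap C_c).
\]
For each such $y$ we get a partition of $r$. Its parts are the $a_i$ with $j(i)\in J_y$
and $\sum_{j\in J_y}n_j$ ones. These partitions give a dimension vector of a star-shaped
quiver, with $r$ at the centre and the proper partial sums of a partition along each leg.
We call $v$ a \emph{root} if $g_c>0$ or this vector is a root. Set
\[
 Q(v)=\kappa_c\,r^2-\tfrac12\sum\nolimits_ia_i^2 .
\]
\item A \emph{local label} $v$ is a vector $w\in\mN^I$ with $\sum_jn_j(w)\ge2$. Put
$n_j=n_j(w)$. Take the quiver with vertex set $I$, and for each $j$ with $n_j\ge2$ add a
leg $j_1\to\dots\to j_{n_j-1}$ with $m_{ij}$ arrows from $j_{n_j-1}$ to $i$. We call $v$ a
\emph{root} if the vector with entries $w_i$ at $i$ and $l$ at $j_l$ is a root. Set
\[
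 Q(v)=\tfrac12\sum\nolimits_jn_j^2-\sum\nolimits_iw_i^2 .
\]
\item In both cases we write $n_j(v)$ for $n_j$, and put
\[
 \val v=\sum\nolimits_jn_j(v),\qquad p(v)=1+Q(v)-\tfrac12\val v .
\]
\item A \emph{graded label} is either a local label, or a global label together with a
degree $d(v)\in\mZ$.
\end{enumerate}
\end{defin}

The number $1-p(v)$ is the Tits form of the dimension vector, provided $v$ is local or
$g_c=0$. In particular, $p(v)\ge0$ for every root.

\begin{defin}\label{d22}
\begin{enumerate}
\item A \emph{root graph} is a finite connected graph $\Ga$, possibly with multiple edges,
whose vertices are labelled by roots and whose edges are coloured by $J$. Each edge joins a
global vertex to a local one, and each vertex $v$ meets exactly $n_j(v)$ edges of colour
$j$. Isomorphisms preserve labels and colours.
\item Its \emph{type} is $(r,w)$. Here $r_c$ is the sum of the ranks of the global
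vertices on $C_c$, and $w$ is the sum of the vectors $a$ of the global vertices and the
vectors $w$ of the local ones.
\item $\Ga$ is \emph{graded} if its labels are graded. Its \emph{class} is then $(r,d,w)$,
where $d_c$ is the sum of the degrees of the vertices on $C_c$.
\item A graded root graph is \emph{even} if each of its automorphisms induces an even
permutation of the vertices of odd valency.
\item With $b_1$ denoting the first Betti number, we put
\begin{equation}\label{pG}
 p(\Ga)=b_1(\Ga)+\sum\nolimits_vp(v)=1+\sum\nolimits_vQ(v).
\end{equation}
\end{enumerate}
\end{defin}

The two expressions in \eqref{pG} agree because $\Ga$ has $\frac12\sum_v\val v$ edges.
There are only finitely many root graphs of a given type.

\begin{theorem}\label{main}
Let $(X,\kA)$ be a \bac\ curve over $\aK$, and let $\al=(r,d,w)$ be a class.
\begin{enumerate}
\item An indecomposable vector bundle of class $\al$ exists if and only if there is a root
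graph of type $(r,w)$.
\item In this case $\np(\al)$ is the maximum of $p(\Ga)$ over these graphs.
\item $\nf(\al)$ is the number of isomorphism classes of even graded root graphs of class
$\al$ with $p(\Ga)=\np(\al)$.
\end{enumerate}
\end{theorem}

In particular, the existence of indecomposables and the number of parameters do not depend
on the degrees, the characteristic, the moduli of $(C,Y)$ or the order of the steps of the
flags. The theorem is proved in Section~\ref{s5}.

\section{Vertices}\label{s3}

We first treat parabolic bundles with flags of arbitrary length on a connected smooth
projective curve of genus $g$. They are the torsion free objects of the hereditary abelian
category of coherent parabolic sheaves. If a class $\be$ has rank $r>0$ and flags with
steps $n_{y,l}$, the Euler form of this category satisfies
\[
 \langle\be,\be\rangle=(1-g)r^2-\tfrac12\sum\nolimits_y
 \Bigl(r^2-\sum\nolimits_ln_{y,l}^2\Bigr).
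\]
For $g=0$ this is the Tits form of the associated dimension vector of the star. Most of
the next lemma is contained in \cite{cb,sch,me}. We need it for all classes and all
characteristics, so we give a proof, which follows Kac's argument for quivers.

\begin{lemma}\label{parab}
Indecomposable parabolic bundles of class $\be$ exist if and only if $g>0$ or the dimension
vector of $\be$ is a root. In this case $\np(\be)=1-\langle\be,\be\rangle$ and
$\nf(\be)=1$.
\end{lemma}
\begin{proof}
The stack of sheaves of class $\ga$ has dimension $-\langle\ga,\ga\rangle$. The stack of
extensions of a fixed $M$ by a fixed $N$ has dimension $-\langle M,N\rangle$. The stack of
parabolic bundles of class $\be$ is irreducible.

\emph{Step 1.} Consider the pairs $(E,\nu)$ such that $E$ is a parabolic bundle, $\nu^s=0$,
and $\ker\nu^l/\ker\nu^{l-1}$ has class $\ga_l$ for $1\le l\le s$. We claim that they form
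a stack of dimension at most $-\sum_l\langle\ga_l,\ga_l\rangle$. This is clear for $s=1$.

For $s>1$ put $K=\ker\nu$ and $\bar E=E/K$. Let $\bar\nu$ be the induced endomorphism of
the bundle $\bar E$, and let $K'=\ker\bar\nu$. Then $\nu$ induces a monomorphism
$u:K'\to K$. Fix $(\bar E,\bar\nu)$. The pair $(K,u)$ is an extension of a sheaf of class
$\ga_1-\ga_2$ by $K'$. So its choice adds at most
\[
 -\langle\ga_1-\ga_2,\ga_1-\ga_2\rangle-\langle\ga_1-\ga_2,\ga_2\rangle
 =-\langle\ga_1-\ga_2,\ga_1\rangle
\]
to the dimension. Now fix $(K,u)$ as well. To give $(E,\nu)$ is to give an extension of
$\bar E$ by $K$, together with an isomorphism between its pull-back along
$\bar\nu:\bar E/K'\to\bar E$ and the push-out of $0\to K'\to\bar E\to\bar E/K'\to0$ along
$u$. These data form a torsor under the stack of extensions of $\coker\bar\nu$ by $K$,
which has dimension $-\langle\ga_2,\ga_1\rangle$. The two contributions add up to
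$-\langle\ga_1,\ga_1\rangle$, and the claim follows by induction.

\emph{Step 2.} Suppose that
\begin{equation}\label{strict}
 \langle\be,\be\rangle<\sum\nolimits_l\langle\ga_l,\ga_l\rangle
\end{equation}
whenever $\be$ is a sum of two or more classes $\ga_l$ of nonzero parabolic bundles. Then
the decomposable bundles form a locus of dimension less than $-\langle\be,\be\rangle$. By
Step 1, the same bound holds for the pairs $(E,\nu)$ with $\nu\ne0$ nilpotent. (Only
finitely many sequences $(\ga_l)$ occur in a family of finite type.) Hence the stack of
pairs $(E,\nu)$ with $E$ indecomposable has dimension $-\langle\be,\be\rangle$. Its only
component of this dimension is the one where $E$ is general and $\nu=0$. So the lemma holds
for $\be$.

\emph{Step 3.} Let $g>0$. For two classes of nonzero bundles we have
\[
 \langle\ga,\ga'\rangle+\langle\ga',\ga\rangle=
 -(2g-2)rr'-\sum\nolimits_y\Bigl(rr'-\sum\nolimits_ln_{y,l}n'_{y,l}\Bigr)\le0 .
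\]
So \eqref{strict} holds unless $g=1$ and all the flags of $\be$ are trivial. In that case
the indecomposables form a single family parametrized by the curve \cite{at}.

\emph{Step 4.} Let $g=0$. By \cite[Theorem 1]{cb}, indecomposables exist exactly for the
roots, and there is only one for a real root. Let the root be imaginary, and let $s$ be a
simple reflection. It is proved in \cite[\S4]{cb} that the numbers of indecomposables of
classes $\be$ and $s\be$ agree over all finite fields containing a suitable one. Applying
this also to the classes $\be/e$, we get the same statement for absolutely indecomposable
objects, by induction on divisibility. By \cite[Lemma 1]{cb}, the indecomposables of a
given class are $b$-bounded for some $b$ independent of the field. Lemma~\ref{spec} now
shows that $\np$ and $\nf$ are invariant under $s$.

So we may assume that the dimension vector lies in the fundamental region. By Kac's lemma
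on this region (see \cite{k1,kr}), either \eqref{strict} holds, or the vector is a null
root supported on an extended Dynkin diagram. In the latter case the weighted line is
tubular, and all but finitely many indecomposables of class $\be$ form a single family over
an open subset of $\mP^1$ \cite{lm}.
\end{proof}

Let $v$ be a graded label, and let $\la=(\la^j)$, where $\la^j$ is a partition of $n_j(v)$.
We define \emph{$\la$-flagged objects of label $v$} as follows.
\begin{itemize}
\item If $v$ is global, such an object is a parabolic bundle $E$ on $C_c$ of rank $r(v)$
and degree $d(v)$, with a flag in each $\gr_jE$. The steps of this flag are the parts of
$\la^j$, followed by the numbers $a_i$ with $j(i)=j$ in a fixed order.
\item If $v$ is local, it is a collection $W$ of dimension $w$ with a flag of type $\la^j$
in each $G_jW$. All such objects are regarded as $b$-bounded.
\end{itemize}
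We say \emph{completely flagged} when all parts of all $\la^j$ are equal to $1$.

\begin{prop}\label{vert}
\begin{enumerate}
\item If $v$ is not a root, there are no indecomposable $\la$-flagged objects of label $v$.
\item If $v$ is a root, the completely flagged indecomposables of label $v$ depend on
$p(v)$ parameters and have one maximal family. For any other $\la$ the number of parameters
is at most $p(v)-1$.
\end{enumerate}
\end{prop}
\begin{proof}
A flagged object with a global label is a parabolic bundle with longer flags, so
Lemma~\ref{parab} applies to it.

A flagged object with a local label is a representation of a quiver as in
Definition~\ref{d21}, with one vertex on the $j$-th leg for each proper subspace of the
flag. It is characterized by the injectivity of the maps from the spaces on this leg to
$G_jW$. In an arbitrary representation, the kernels of these maps form a direct summand:
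choose complements successively along the leg, each containing the image of the previous
one. So every indecomposable representation with $W\ne0$ comes from a flagged object, and
Kac's theorem \cite{k1,k2} applies.

In both cases we obtain the following. Completely flagged indecomposables exist if and only
if $v$ is a root. If $\la$-flagged indecomposables exist, they have one maximal family and
depend on $p(v)-\sum_{j,l}\binom{\la^j_l}2$ parameters. It remains to note that an
indecomposable object stays indecomposable when its flags are refined.
\end{proof}

\begin{lemma}\label{double}
If $w$ is a local root of valency at least $3$, then $2w$ is a root and $Q(2w)>2Q(w)$.
\end{lemma}
\begin{proof}
Let $B$ be a completely flagged indecomposable of label $w$, and let $L_e$ be the
one-dimensional quotients of its flags. The flags of $B\otimes\aK^2$ have quotients
$L_e\otimes\aK^2$. Refine them by choosing lines $\ell_e\subset\aK^2$, three of which are
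distinct. An endomorphism of the refined object lies in $\Mat(2,\End B)$. The local algebra
$\End B$ acts on every $L_e$ through its residue field. So the image of our endomorphism in
$\Mat(2,\aK)$ preserves all $\ell_e$ and is a scalar. Thus the refined object is
indecomposable, and $2w$ is a root. Finally, $Q(2w)=4Q(w)$ and
$Q(w)=p(w)-1+\frac12\val w>0$.
\end{proof}

\section{Counting over finite fields}\label{s4}

In this section the datum is defined over $\mF_q$, the integer $b$ is fixed, and all
objects are $b$-bounded.

For a graded label $v$, let $A_{v,\la}(q)$ be the number of absolutely indecomposable
$\la$-flagged objects of label $v$. Let $\mathfrak S_v=\prod_j\mathfrak S_{n_j(v)}$. The
permutation characters of the Young subgroups $\mathfrak S_\la\subseteq\mathfrak S_v$ form a
basis of the class functions. So there is a unique class function $\chi_v(\,\cdot\,;q)$ on
$\mathfrak S_v$ such that
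\begin{equation}\label{chi}
 \frac1{|\mathfrak S_\la|}\sum_{\si\in\mathfrak S_\la}\chi_v(\si;q)=A_{v,\la}(q)
 \quad\text{for all }\la .
\end{equation}
It vanishes if $v$ is not a root, and also if $v$ is global with $d(v)>b\,r(v)$.

Let $\si$ be an automorphism of a graded graph, and let $O$ be an orbit of $\si$ on the
vertices. For $v\in O$, the power $\si^{|O|}$ permutes the edges at $v$ and so defines a
conjugacy class in $\mathfrak S_v$. Put
\[
 \chi_O(\si;q)=\chi_v\bigl(\si^{|O|};q^{|O|}\bigr).
\]

\begin{theorem}\label{graph}
For every class $\al$,
\[
 A^b_\al(q)=\sum_\Ga\frac1{|\Aut\Ga|}\sum_{\si\in\Aut\Ga}
 \det\bigl(q-\si\mid H_1(\Ga,\mQ)\bigr)\prod_O\chi_O(\si;q).
\]
Here $\Ga$ runs over the finitely many graded root graphs of class $\al$ in which
$d(v)\le b\,r(v)$ for all global vertices.
\end{theorem}
\begin{proof}
Put $x^\al=\prod_cz_c^{r_c}t_c^{br_c-d_c}\prod_iu_i^{w_i}$. Put
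$x^v=z_c^{r(v)}t_c^{br(v)-d(v)}u^a$ for a global label, and $x^v=u^w$ for a local one. If
$f(q^k)$, $k\ge1$, are power series without constant term, write
\[
 \bE(f)=\exp\sum_{k\ge1}\frac{\psi_kf(q^k)}{k(q^k-1)},
\]
where $\psi_k$ raises all variables to the $k$-th power. The series $f(q^k)$ are determined
by the series $\bE(f)$ taken over all finite extensions of $\mF_q$.

\emph{Step 1: nilpotent endomorphisms.} Summing over the isomorphism classes of triples $M$
with a nilpotent endomorphism $\nu$, we have
\begin{equation}\label{hua}
 Z_\kT:=\sum_{(M,\nu)}\frac{x^{[M]}}{|\Aut(M,\nu)|}
 =\bE\Bigl(\sum_\al A^b_\al x^\al\Bigr).
\end{equation}
This is the identity of \cite[\S2.2]{sch}, which goes back to \cite{hua}. Its proof uses
only the Krull--Schmidt theorem and Galois descent. So it holds for triples, and equally
for flagged objects.

\emph{Step 2: gluing.} For a nilpotent operator $\nu$ on a vector space, let
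$\Phi_\nu(X)$ be the generating function of the $\nu$-stable flags, a flag with steps
$l_1,l_2,\dots$ being counted by $X_1^{l_1}X_2^{l_2}\cdots$. It is a symmetric function,
namely a modified Hall--Littlewood polynomial. For a permutation $\si$ let $p_\si$ be the
product of power sums given by its cycle type. Define a scalar product by
\begin{equation}\label{pair}
 (p_\si,p_{\si'})_q=\#\{\text{bijections carrying }\si\text{ to }\si'\}
 \prod_{\text{cycles }e\text{ of }\si}(q^{|e|}-1).
\end{equation}
Then $(\Phi_\nu,\Phi_{\nu'})_q$ is the number of linear isomorphisms carrying $\nu$ to
$\nu'$ \cite[\S2]{me}.

Take an alphabet $X^j$ for every $j\in J$, and extend the scalar product multiplicatively.
Summing over parabolic bundles and over collections $W$, each with a nilpotent
endomorphism, put
\begin{align*}
 Z_C&=\sum_{(E,\nu)}\frac{\prod_cz_c^{r_c}t_c^{br_c-d_c}}{|\Aut(E,\nu)|}
       \prod_j\Phi_{\gr_j\nu}(X^j),\\
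 Z_L&=\sum_{(W,\nu')}\frac{u^w}{|\Aut(W,\nu')|}\prod_j\Phi_{G_j\nu'}(X^j).
\end{align*}
A triple with a nilpotent endomorphism consists of $(E,\nu)$, $(W,\nu')$ and isomorphisms
carrying $G_j\nu'$ to $\gr_j\nu$. Therefore
\begin{equation}\label{glue}
 Z_\kT=(Z_C,Z_L)_q .
\end{equation}

\emph{Step 3: leaves.} The series $Z_C$ and $Z_L$ count flagged objects with a nilpotent
endomorphism, so Step 1 applies to them. As they are symmetric in each alphabet, the
numbers of absolutely indecomposable flagged objects do not depend on the order of the
steps. By \eqref{chi}, the generating function of these numbers for a label $v$ is
\[
 h_v=\frac1{|\mathfrak S_v|}\sum_{\si\in\mathfrak S_v}\chi_v(\si;q)\,p_\si .
\]
The objects $W$ with $\sum_j\dim G_jW=1$ correspond to the leaves. Hence
\[
 Z_L=\bE\Bigl(\sum_{i\in I_0}u_i\,p_1(X^{j(i)})\Bigr)\,
     \bE\Bigl(\sum_{v\text{ local}}x^vh_v\Bigr).
\]
By \eqref{pair}, multiplication by $p_k/k(q^k-1)$ is adjoint to $\partial/\partial p_k$. So
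multiplication by the first factor is adjoint to the substitution
$p_k(X^j)\mapsto p_k(X^j)+\sum_{j(i)=j}u_i^k$. This substitution appends the letters $u_i$
with $j(i)=j$ to $X^j$. It turns $Z_C$ into the series counting flagged objects with
additional steps $a_i$. Thus
\begin{equation}\label{two}
 Z_\kT=\Bigl(\bE\Bigl(\sum_{v\text{ global}}x^vh_v\Bigr),\,
             \bE\Bigl(\sum_{v\text{ local}}x^vh_v\Bigr)\Bigr)_q .
\end{equation}

\emph{Step 4: graphs.} We use the following form of the exponential formula. Consider
finite disjoint unions $D$ of connected objects $D_0$ of some kind, with an automorphism
$\si$. Give each orbit of $\si$ on the components a weight $f(k,D_0,\rho)$, where $k$ is
the length of the orbit, $D_0$ is one of its members and $\rho=\si^k|_{D_0}$. Then
\begin{equation}\label{expf}
 \sum_{(D,\si)}\frac{\prod_{\text{orbits}}f}{|\Aut(D,\si)|}
 =\exp\sum_{k\ge1}\frac1k\sum_{(D_0,\rho)}\frac{f(k,D_0,\rho)}{|\Aut(D_0,\rho)|}.
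\end{equation}
Indeed, $(D,\si)$ is uniquely a disjoint union of orbits. An orbit of length $k$ with a
marked component is equivalent to a pair $(D_0,\rho)$, and there are $k$ choices of the
mark.

First let $D_0$ be a vertex $v$ with its coloured half-edges, so that
$\Aut D_0=\mathfrak S_v$. Then \eqref{expf} expresses each argument of the scalar product
\eqref{two} as a sum over pairs $(D,\si)$, where $D$ is a set of global, respectively
local, vertices. The weight of $(D,\si)$ is
\[
 \prod_{v\in D}x^v\cdot p_{\si}\cdot\prod_O\frac{\chi_O(\si;q)}{q^{|O|}-1},
\]
where $p_\si$ refers to the action on the half-edges. By \eqref{pair}, the scalar product
sums over the $\si$-equivariant colour preserving bijections between global and local
half-edges. Such a bijection makes the two sets of vertices into a graph $\Ga$, possibly
disconnected, with an automorphism $\si$. We obtain
\begin{gather*}
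 Z_\kT=\sum_{(\Ga,\si)}\frac{\omega(\Ga,\si;q)\,x^{[\Ga]}}{|\Aut(\Ga,\si)|},\\
 \omega(\Ga,\si;q)=\frac{\prod_e(q^{|e|}-1)}{\prod_O(q^{|O|}-1)}\prod_O\chi_O(\si;q),
\end{gather*}
where $e$ runs over the orbits on edges.

Now apply \eqref{expf} with $D_0$ a connected graph. An orbit of $k$ components has weight
$\omega(\Ga_0,\rho;q^k)x^{k[\Ga_0]}$. Orient all edges from global to local vertices. Then
$\si$ permutes the bases of the chain groups $C_1(\Ga)$ and $C_0(\Ga)$. So for connected
$\Ga$ we have
\[
 \frac{\prod_e(q^{|e|}-1)}{\prod_O(q^{|O|}-1)}
 =\frac{\det(q-\si\mid C_1)}{\det(q-\si\mid C_0)}
 =\frac{\det(q-\si\mid H_1)}{q-1}.
\]
Hence $Z_\kT=\bE(f)$, where the coefficient of $x^\al$ in $f$ is the right-hand side of the
theorem. This holds over every finite extension of $\mF_q$, and comparison with \eqref{hua}
completes the proof.
\end{proof}

Formula \eqref{glue} also gives a closed expression. Let $b=0$; the general case reduces to
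this one by a twist. For a partition $\la$, let $\tilde H_\la(X;q,t)$ be the modified
Macdonald polynomial. Let $\Omega_{c,\la}$ be the sum of $t_c^{-\deg E}/|\Aut(E,\nu)|$ over
the $0$-bounded vector bundles $E$ on $C_c$ with a nilpotent endomorphism $\nu$ of generic
type $\la$, in the conventions of \cite{me}. This is a rational function of $t_c$, computed
in \cite{sch} from the zeta function of $C_c$. For $g_c=0$ it is given by
\[
 \Omega_{c,\la}^{-1}=\prod(q^a-t_c^{l+1})(q^{a+1}-t_c^l),
\]
the product being taken over the arms $a$ and legs $l$ of the cells of $\la$
\cite[\S5]{me}. For a Jordan type $\mu$, let $a_\mu(q)$ be the order of its centralizer.
Given Jordan types $(\mu_i)_{i\in I}$, let $\mu(j)$ be the union of $m_{ij}$ copies of
each $\mu_i$.

\begin{theorem}\label{closed}
The series $\bE\bigl(\sum_\al A^0_\al x^\al\bigr)$ is equal to
\[
 \sum_{(\la_c),(\mu_i)}\ \prod_i\frac{u_i^{|\mu_i|}}{a_{\mu_i}(q)}\
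 \prod_c\Bigl[\Omega_{c,\la_c}z_c^{|\la_c|}\prod_{y\in Y\cap C_c}
 \Bigl(\tilde H_{\la_c}(X;q,t_c),\prod_{j\in J_y}\Phi_{\mu(j)}(X)\Bigr)_q\Bigr].
\]
In particular, $A^b_\al(q)$ depends only on the discrete invariants of the datum and on the
zeta functions of the $C_c$. If all $g_c=0$, it is a polynomial in $q$ with integer
coefficients.
\end{theorem}
\begin{proof}
Mellit's theorem \cite[Theorem 5.6]{me} states that adding flags at a rational point $y$
multiplies $\Omega_{c,\la}$ by $\tilde H_\la$, taken in the alphabet which indexes the steps
at $y$. In our case this alphabet is $X_y=\bigsqcup_{j\in J_y}X^j$. So
\[
 Z_C=\prod_c\sum_\la\Omega_{c,\la}z_c^{|\la|}
 \prod_{y\in Y\cap C_c}\tilde H_\la(X_y;q,t_c).
\]
Also $Z_L=\sum_{(\mu_i)}\prod_iu_i^{|\mu_i|}a_{\mu_i}(q)^{-1}\prod_j\Phi_{\mu(j)}(X^j)$. For
the scalar product \eqref{pair}, the passage from one alphabet to a union of alphabets is
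adjoint to multiplication. So the formula follows from \eqref{hua} and \eqref{glue}.

If all $g_c=0$, the coefficients of this series are rational functions of $q$ whose
expansions at $q=0$ lie in $\mZ((q))$. Inverting $\bE$ preserves this property. A rational
function which takes integer values at all large prime powers is a polynomial.
\end{proof}

\section{Leading terms}\label{s5}

We now prove Theorem~\ref{main}. Fix $b$. For a graded root $v$, put $\delta_v^b=1$ if the
$b$-bounded completely flagged indecomposables of label $v$ already depend on $p(v)$
parameters, and $\delta_v^b=0$ otherwise. By Proposition~\ref{vert}, we have $\delta^b_v=1$
for all large $b$.

\begin{lemma}\label{lead}
Let the datum be defined over $\mF_q$, and let $\Ga$ be a graded root graph. After
replacing $\mF_q$ by a finite extension, the term of $\Ga$ in Theorem~\ref{graph} over
$\mF_{q^N}$ is
\[
 e^b(\Ga)\,q^{Np(\Ga)}+O\bigl(q^{N(p(\Ga)-1/2)}\bigr).
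\]
Here $e^b(\Ga)=1$ if $\Ga$ is even and $\delta^b_v=1$ for all its vertices, and
$e^b(\Ga)=0$ otherwise.
\end{lemma}
\begin{proof}
Let $v$ be a vertex. By Proposition~\ref{vert} and Lemma~\ref{spec}, the number
$A_{v,\la}(q^N)$ is $\delta^b_vq^{Np(v)}+O(q^{N(p(v)-1/2)})$ for complete flags, and
$O(q^{N(p(v)-1)})$ for all other $\la$. The sign character has average $1$ on the trivial
subgroup and average $0$ on every other Young subgroup. So \eqref{chi} gives
\[
 \chi_v(\si;q^N)=\sgn(\si)\,\delta^b_v\,q^{Np(v)}+O\bigl(q^{N(p(v)-1/2)}\bigr).
\]
The determinant in Theorem~\ref{graph} is a monic polynomial of degree $b_1(\Ga)$. Hence
the term of $\Ga$ has the stated form, with coefficient
\[
 \prod_v\delta^b_v\cdot\frac1{|\Aut\Ga|}\sum_{\si}\varepsilon(\si),\qquad
 \varepsilon(\si)=\prod_O\sgn\bigl(\si^{|O|}\text{ on the edges at }v_O\bigr),
\]
where $v_O$ is any vertex in $O$.

Let $O$ have length $k$. A cycle of $\si^k$ of length $l$ at $v_O$ corresponds to a cycle
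of $\si$ of length $kl$ on the half-edges at the vertices of $O$. So the sign of $\si$ on
these half-edges is the factor of $O$ in $\varepsilon(\si)$, multiplied by
$(-1)^{(k-1)\val v_O}$. The sign of $\si$ on all half-edges is $1$, because the global and
the local half-edges are permuted in the same way. Therefore
\[
 \varepsilon(\si)=\prod_O(-1)^{(|O|-1)\val v_O}.
\]
This is the sign of $\si$ on the vertices of odd valency. Its average over $\Aut\Ga$ is $1$
if $\Ga$ is even, and $0$ otherwise.
\end{proof}

\begin{lemma}\label{even}
Let $\al=(r,d,w)$ be a class, and let $\Ga$ maximize $p$ among the root graphs of type
$(r,w)$. Then $\Ga$ has an even grading of class $\al$.
\end{lemma}
\begin{proof}
Suppose that two local vertices of valency at least $3$ have the same label $w'$. Merge
them into one vertex with label $2w'$, keeping all edges. By Lemma~\ref{double} and
\eqref{pG}, the result is a root graph of the same type with a larger value of $p$, which
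is impossible. Since there are no local vertices of valency $1$, the local vertices of odd
valency have pairwise distinct labels.

Next, give the global vertices on each $C_c$ pairwise distinct degrees with sum $d_c$. This
is possible for any positive number of vertices, and the property of being a root does not
involve the degree. Every automorphism of the graded graph now fixes all vertices of odd
valency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $b$. Apply Lemma~\ref{spec}\,(2) to $\al$ and to the finitely many graded labels
occurring in Theorem~\ref{graph}. It allows us to pass to a finite field without changing
the existence of $b$-bounded indecomposables or the numbers $\np^b(\al)$, $\nf^b(\al)$ and
$\delta^b_v$.

If there is no root graph of type $(r,w)$, Theorem~\ref{graph} gives $A^b_\al(q^N)=0$ for
all $N$. As $b$ is arbitrary, there are no indecomposables of class $\al$.

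Otherwise let $P$ be the maximum of $p(\Ga)$. By Lemma~\ref{lead},
\[
 A^b_\al(q^N)=M^b\,q^{NP}+O\bigl(q^{N(P-1/2)}\bigr),\qquad
 M^b=\sum_{p(\Ga)=P}e^b(\Ga),
\]
where the sum is over the graded root graphs of class $\al$. By Lemma~\ref{spec}\,(1) we
have $\np^b(\al)\le P$ whenever this number is defined. If $M^b>0$, then $\np^b(\al)=P$ and
$\nf^b(\al)=M^b$.

Return to the field $\aK$ and let $b$ grow. Then $M^b$ increases to the number of even
graded root graphs of class $\al$ with $p(\Ga)=P$. This number is nonzero by
Lemma~\ref{even}, and all three assertions follow.
\end{proof}

\section{Nodal and seminormal curves}\label{s6}

The length in Definition~\ref{d11}\,(2) equals $\sum_jm_{ij}\sum_{i'}m_{i'j}$. So, for a
nodal curve, each $j\in J$ is of one of three kinds:
\begin{itemize}
\item $S_j$ is simple over $\kA$ and is a leaf;
\item $S_j\simeq S_{j'}\simeq U_i$ over $\kA$ for exactly one $j'\neq j$; we write
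$j\sim j'$;
\item $S_j$ is the sum of two distinct leaves $U_i$ and $U_{i'}$; we write $j\sim j$.
\end{itemize}
This is the relation $\sim$ of \cite{dv,bd}. A root has connected support, so a local root
involves only one such group of indices. In the three cases the Tits form equals,
respectively,
\[
 \tfrac12w_i(w_i+1),\qquad w_i,\qquad \tfrac12\bigl((w_i-w_{i'})^2+w_i+w_{i'}\bigr).
\]
Hence the only local roots are $w_i=1$ in the second case and $w_i=w_{i'}=1$ in the third.
They have valency $2$ and $Q=0$. We may regard such a vertex as the midpoint of an edge.

\begin{corol}\label{nodal}
For a nodal curve, a root graph is obtained by taking global roots $v$, each with $n_j(v)$
half-edges of colour $j$, and joining all half-edges in pairs of colours $j\sim j'$ so as
to get a connected graph. The number of parameters of indecomposable vector bundles is the
maximum of
\[
 1+\sum\nolimits_v\Bigl(\kappa_{c(v)}\,r(v)^2-\tfrac12\sum\nolimits_ia_i(v)^2\Bigr)
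\]
over such graphs of the given type.
\end{corol}

For a curve of string type \cite{dv}, all $g_c=0$ and $|Y\cap C_c|\le2$. The stars are then
Dynkin quivers of type $\mathrm A$, so every vertex has rank $1$ and valency at most $2$.
The root graphs are paths, with $p=0$, and cycles, with $p=1$. These are the shapes
underlying the strings and bands of \cite{dv}.

Now let $X$ be commutative and seminormal, with normalization $C$. Let $\Sigma$ be its
singular locus. A \emph{rational tail} is a component $C_c\simeq\mP^1$ containing exactly
one point of $Y$.

\begin{corol}\label{semi}
Let $X$ be a connected seminormal projective curve of arithmetic genus $g$ with $\tau$
rational tails. For $r>0$ put
\[
 P(r)=1+(g-1)r^2+\tau\,r(r-1)/2 .
\]
For any multidegree, indecomposable vector bundles of rank $r$ exist if and only if
$P(r)\ge0$. In this case they depend on exactly $P(r)$ parameters.
\end{corol}
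\begin{proof}
Here $I=\Sigma$, $J=Y$, and there are no leaves. Let $\Delta$ be the connected bipartite
graph whose vertices are the components of $C$ and the points of $\Sigma$, and whose edges
are the points of $Y$. Assign genus $0$ to the points of $\Sigma$. For a vertex $s$ of
genus $g_s$ and valency $N_s$, put $\kappa_s=g_s-1+N_s/2$. Then $\sum_s\kappa_s=g-1$.

Every root $v$, local or global, lies over one vertex $s$. It is determined by its rank
$r'$, and $Q(v)=\kappa_sr'^2$. If $g_s=0$, its dimension vector is that of $N_s$ complete
flags in $\aK^{r'}$. Call $s$ \emph{large} if $g_s>0$ or $N_s\ge3$. Over a large vertex
every rank gives a root. Indeed, only scalars preserve two opposite coordinate flags and
the line spanned by $(1,\dots,1)$. Over the other vertices only $r'=1$ gives a root, the
quiver being of type $\mathrm A$.

The case $X=\mP^1$ is clear, so we exclude it. Then $\kappa_s\ge0$ except for the rational
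tails, where $\kappa_s=-\frac12$. In a root graph of rank $r$, the ranks of the vertices
over each $s$ add up to $r$. So \eqref{pG} gives
\[
 p(\Ga)\le1+\Bigl(g-1+\frac\tau2\Bigr)r^2-\frac{\tau r}2=P(r).
\]

Suppose that $\Delta$ has a large vertex. Take one vertex of rank $r$ over each large
vertex, and $r$ vertices of rank $1$ over each of the others. Over each edge of $\Delta$,
join the half-edges in any way. Paths in $\Delta$ can be lifted, so every vertex is
connected to the unique vertex over a chosen large one. We get a root graph with
$p(\Ga)=P(r)$; in particular $P(r)\ge0$.

If there is no large vertex, $\Delta$ is a cycle or a path, and the root graphs are its
connected $r$-fold coverings. For a cycle such a covering exists, and $p(\Ga)=1=P(r)$. For
a path it exists only when $r=1$, and $P(r)=1-r$. In all cases Theorem~\ref{main} gives the
result.
\end{proof}

The line with three lines attached has $g=0$ and $\tau=3$. This gives the value
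$(r-1)(r-2)/2$ quoted in the introduction.

Our results do not cover curves which are not \bac, and a different kind of problem appears
there. On the cuspidal cubic, consider the bundles whose pull-back to $\mP^1$ is a fixed sum
of $r$ line bundles of distinct degrees. Their gluing data are the matrices
$1+\epsilon M$ over $\aK[\epsilon]/(\epsilon^2)$. Automorphisms of the pull-back act by
$M\mapsto hMh^{-1}+n$, with $h$ triangular and $n$ strictly triangular. So the isomorphism
classes are the coadjoint orbits of the group of triangular matrices. Counting them is a
variant of Higman's problem on conjugacy classes of unitriangular groups.

\section{Example}

Let $X=\mP^1$, and let $\kA\subset\Mat(2,\kO_X)$ consist of the matrices which are diagonal
at three given points. This curve is nodal, and it is wild by \cite[Theorem 5.1]{dv}. A
triple is a vector bundle on $\mP^1$ with decompositions $E_y=W_y^+\oplus W_y^-$ of three
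fibres. Take $r=2$, $d=0$ and $\dim W_y^\pm=1$. In the description of
Corollary~\ref{nodal}, the root graphs are the following.
\begin{enumerate}
\item One vertex of rank $2$, with a loop for each point of a subset $S\subseteq Y$. Its
dimension vector is the highest root of $\mathrm D_4$, so $p(\Ga)=|S|$.
\item Two vertices of rank $1$, joined by an edge for each point of a nonempty subset
$S\subseteq Y$. At each of the other points, one vertex carries the leaf $+$ and the other
carries the leaf $-$. Here $p(\Ga)=|S|-1$.
\end{enumerate}
Thus $\np(\al)=3$ and $\nf(\al)=1$.

Let $b=0$, so that $E\simeq\kO^2$ and all vertices have degree $0$. For all the roots
involved, $\chi_v$ is the sign character. The terms of Theorem~\ref{graph} are as follows.
\begin{itemize}
\item In case (1) each loop can be reversed, and it contributes a factor
$\frac12\bigl((q-1)+(q+1)\bigr)=q$. These graphs give $(q+1)^3$ in total.
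\item In case (2) with $|S|=3$, the automorphism exchanging the two vertices acts on $H_1$
as $-1$ and reverses three edges. The contribution is
$\frac12\bigl((q-1)^2-(q+1)^2\bigr)=-2q$. This graph is not even, and its term has no
$q^2$, as Lemma~\ref{lead} predicts.
\item There are three graphs with $|S|=2$ and six with $|S|=1$, all without nontrivial
automorphisms. They give $3(q-1)+6$.
\end{itemize}
Altogether,
\[
 A^0_\al(q)=q^3+3q^2+4q+4 .
\]

This can be checked directly. The space $\mF_q^2$ has $q(q+1)$ ordered decompositions into
two lines, and a nonzero nilpotent operator preserves none of them. So the coefficient of
$x^\al$ in $Z_\kT$ is $q^3(q+1)^3/|\mathrm{GL}(2,\mF_q)|=q^2(q+1)^2/(q-1)^2$. There are four
decomposable objects of class $\al$, each contributing $1/(q-1)^2$. Hence \eqref{hua} gives
\[
 A^0_\al(q)=\frac{q^2(q+1)^2-4}{q-1}=(q+2)(q^2+q+2),
\]
which is the same polynomial.

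\end{document}
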